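# UL-DL Duality on the Entire Rate Region of Cell-free Massive MIMO with Average or Instantaneous Per-AP Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend uplink-downlink duality under per-transmitter power and information constraints to the entire rate region of the hardening bound. The available principle, due to Miretti, Cavalcante, Björnson, and Stańczak, requires average power constraints and strictly feasible rates, so it excludes every Pareto optimal operating point. We show that its conclusion fails on the boundary, and we determine what replaces it. For $L$ access points (APs) with average power constraints and arbitrary channel state information (CSI), a precoder is optimal if and only if it is generated by a suitable hierarchy of at most $L$ nested team minimum mean-square error (MMSE) problems. The bound $L$ is attained for every $L$. With noisy channel estimates one problem suffices, provided that dual noise powers may vanish. We also establish duality under instantaneous power constraints, where the dual noise power of each AP depends on its own CSI. In both power models, a multiplicative iteration without step sizes converges to the optimal precoder at every feasible rate tuple, and detects infeasibility otherwise.

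## I. Introduction

Cell-free massive MIMO networks serve each user equipment (UE) through many geographically spread APs. Every AP has its own power budget and, since the fronthaul is limited, its own view of the channel. Under a sum power constraint, the best linear precoders for this setting are given by the team MMSE method [2]. Miretti, Cavalcante, Björnson, and Stańczak [1] reached per-AP power constraints by carrying the duality of Yu and Lan [3] over to fading channels. They proved that optimal precoders are scaled team MMSE combiners of a virtual uplink with UE powers $p>0$ and AP noise powers $\sigma\ge1$. Their result rests on two assumptions:

- The rate requirements are strictly feasible. This excludes the boundary of the rate region, which contains the max-min fair and sum-rate optimal points. Removing this assumption is posed as an open problem in [1, Sec. VIII].
- The power constraints hold on average, rather than in each channel realization.

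To the best of our knowledge, neither assumption has since been removed. The later theory in [4], [5] concentrates on the uplink and on a downlink sum power constraint. A remark in [6] quotes [1] as covering all boundary points with positive $(p,\sigma)$, but [1] does not prove this. For deterministic channels, [7] parametrizes the Pareto boundary with nonnegative $(p,\sigma)$ and a pseudoinverse, and [8] allows indefinite dual noise while assuming strictly feasible signal-to-interference-plus-noise ratio (SINR) constraints. Instantaneous power constraints can be handled by applying [3] to each realization, but this requires centralized CSI.

The difficulty at the boundary is already visible without fading. Take two single-antenna APs with unit budgets and two UEs with channels $H=[h_1,h_2]$, where $h_1=(1,0)^{\mathsf T}$ and $h_2=(1,1)^{\mathsf T}$. Require the SINRs $\gamma_1=1$ and $\gamma_2>0$. For instance, the identity precoder achieves $\gamma_2=1/2$. UE 1 meets its target only if it receives the whole budget of AP 1. Hence every feasible precoder has
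$$t_1\propto(1,b)^{\mathsf T}\ \text{ with } |b|<1,\qquad t_2\propto(0,1)^{\mathsf T}.$$
The MMSE directions are the columns of $R^\dagger H$, where $R=H\,\mathrm{diag}(p)H^{\mathsf H}+\mathrm{diag}(\sigma)$. If $R$ is singular, these columns are collinear. If $R$ is invertible, then $R^{-1}h_2\propto(0,1)^{\mathsf T}$ forces $\sigma_2=0$, which gives $R^{-1}h_1\propto(1,-1)^{\mathsf T}$. Thus no nonnegative $(p,\sigma)$ reaches this edge of the region or its Pareto optimal endpoint, and the parametrizations in [6], [7] miss it. What is needed is an order of priority: first minimize the power of AP 1, and then let AP 2 settle the remaining freedom.

This study shows that such priorities are all that is missing under average power constraints, and it also treats instantaneous ones. The contributions are as follows.

- Under average constraints, we give a necessary and sufficient condition for optimality at every feasible rate tuple, with no assumption beyond the model of [1]. It involves at most $L$ nested dual uplinks (Proposition 4), and this number cannot be reduced (Proposition 8).
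- Under instantaneous constraints and finite fourth moments of the channel, the structure found in [1] holds at all strictly feasible tuples, with CSI-dependent noise (Proposition 5). On the boundary, there are channels for which no hierarchy of any depth suffices (Proposition 9).
- With noisy channel estimates, a single dual uplink covers the entire region in both power models (Proposition 6). This yields the optimal local precoders (Proposition 7).
- In both models and for arbitrary CSI, strong duality always holds, and the optimal precoder is the limit of an explicit sequence of scaled team MMSE precoders (Propositions 2 and 3).

We build on several known ideas. The conic form of the SINR constraints is from [9], [3], [1], and the power control arguments are classical [10]. Writing a downlink region as an intersection of uplink regions has a deterministic precedent in [11]. The hierarchy is a form of facial reduction [12]. Our iteration is a reweighted least-squares method in the spirit of Lawson's algorithm [13]; see [14] for an analysis of related methods in finite dimensions.

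Sections II and III collect the tools and the model. Section IV studies Lagrangian duality, Section V derives the uplink-downlink duality, and Section VI specializes it to noisy CSI. Section VII shows that the results are sharp, and Section VIII concludes.

## II. Mathematical preliminaries

### A. Notation and definitions

Random quantities are defined on a probability space $(\Omega,\Sigma,\mathbb P)$ and are identified when equal almost surely (a.s.). We write $\mathsf E$ and $\mathsf V$ for mean and variance, $\|\cdot\|$ for the Euclidean or Frobenius norm, $e_k$ for the $k$th unit vector, and $\delta_{jk}$ for the Kronecker delta. Vector inequalities are coordinate-wise. We let $D_p:=\mathrm{diag}(p)$.

### B. Convex alternatives and M-matrices

The following result takes the place of Slater's condition.

**Proposition 1** (Fan, Glicksberg, and Hoffman [15]). *Let $g_0,\dots,g_n$ be real-valued convex functions on a nonempty convex subset $X$ of a real vector space. If no point of $X$ makes all of them negative, then there is a nonzero $\mu\in\mathbb R_+^{n+1}$ such that $\sum_i\mu_ig_i\ge0$ on $X$.*

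We also use the following fact [16, Ch. 6]. Let a real square matrix $M$ have nonpositive off-diagonal entries. If $Mx>0$ or $M^{\mathsf T}x>0$ for some $x>0$, then $M$ is invertible and $M^{-1}$ is entrywise nonnegative.

## III. System model

### A. Downlink achievable rates

As in [1], the APs $l\in\mathcal L=\{1,\dots,L\}$ have $N$ antennas each and serve the single-antenna UEs $k\in\mathcal K=\{1,\dots,K\}$. The channel $h_k$ and the precoder $t_k$ of UE $k$ are square-integrable random vectors in $\mathbb C^{NL}$, with blocks $h_{l,k},t_{l,k}\in\mathbb C^N$. Let $H=[h_1,\dots,h_K]$ and $T=[t_1,\dots,t_K]$, and let $H_l$ and $T_l$ be their $N\times K$ blocks at AP $l$. The hardening bound gives the rate $\log(1+\mathrm{SINR}_k^{\rm DL})$, where
$$\mathrm{SINR}^{\rm DL}_k(T):=\frac{|\mathsf E[h_k^{\mathsf H}t_k]|^2}{\mathsf V(h_k^{\mathsf H}t_k)+\sum_{j\ne k}\mathsf E|h_k^{\mathsf H}t_j|^2+1}.\tag{1}$$
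We set the SINR to zero if the denominator is infinite.

### B. Per-AP power and information constraints

The CSI of AP $l$ is an arbitrary $\sigma$-algebra $\Sigma_l\subseteq\Sigma$, and UE $k$ is served by a cluster $\mathcal L_k\subseteq\mathcal L$. Let $\mathcal T_k$ be the closed subspace of square-integrable vectors whose $l$th block is $\Sigma_l$-measurable and vanishes for $l\notin\mathcal L_k$. Let $\mathcal T:=\prod_k\mathcal T_k$. We treat two power models together by defining
$$\pi_l(T):=\begin{cases}\mathsf E\|T_l\|^2&\text{(average model)},\\ \|T_l\|^2&\text{(instantaneous model)}.\end{cases}\tag{2}$$
For budgets $P_l>0$, the set $\mathcal W:=\{T\in\mathcal T:(\forall l)\ \pi_l(T)\le P_l\text{ a.s.}\}$ is closed, convex, and bounded. Per-antenna constraints are included, since each antenna may be regarded as an AP.

### C. Dual uplink under singular or random noise powers

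A *noise profile* is a tuple $\sigma=(\sigma_1,\dots,\sigma_L)\ge0$. Its entries are constants in the average model. In the instantaneous model, $\sigma_l$ is an integrable $\Sigma_l$-measurable random variable. For a vector or matrix $v$ with blocks $v_l$, define
$$Q_\sigma(v):=\sum_l\mathsf E[\sigma_l\|v_l\|^2],\qquad \bar P(\sigma):=\sum_lP_l\,\mathsf E[\sigma_l].\tag{3}$$
We write $Q$ for the total power, obtained for $\sigma=1$, and $P_{\rm sum}:=\sum_lP_l$. In both models, $Q_\sigma(T)=\sum_l\mathsf E[\sigma_l\pi_l(T)]$, which is at most $\bar P(\sigma)$ on $\mathcal W$.

We normalize combiners to unit mean gain. Let
$$\mathcal V_k:=\{v\in\mathcal T_k:\ \mathsf E[h_k^{\mathsf H}v]=1,\ (\forall j)\ \mathsf E|h_j^{\mathsf H}v|^2<\infty\},\qquad I_{jk}(v):=\mathsf E|h_j^{\mathsf H}v-\delta_{jk}|^2 .$$
For uplink powers $p\in\mathbb R_+^K$, the use-and-then-forget SINR of $v\in\mathcal V_k$ is $p_k/F_k(v;p,\sigma)$, where
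$$F_k(v;p,\sigma):=\sum_jp_jI_{jk}(v)+Q_\sigma(v).\tag{4}$$

Minimizing $F_k$ over $\mathcal V_k$ is the team MMSE problem in normalized form. Indeed, let $p>0$ and
$$\mathrm{MSE}_k(u):=\mathsf E\|D_p^{1/2}H^{\mathsf H}u-e_k\|^2+Q_\sigma(u).$$
Every $u\in\mathcal T_k$ with $\mathrm{MSE}_k(u)<1$ has the form $\beta v$ with $\beta\in\mathbb C$ and $v\in\mathcal V_k$, and
$$\mathrm{MSE}_k(\beta v)=|\beta|^2(F_k+p_k)-2\sqrt{p_k}\,\Re\beta+1.$$
The best $\beta$ is positive and gives the value $F_k/(F_k+p_k)$. The minimizers of the two problems therefore agree up to a positive factor. The normalized form has the advantage that it remains meaningful when $p_k=0$.

## IV. Problem statement and Lagrangian duality

For SINR requirements $\gamma\in\mathbb R_{++}^K$, we study the problem
$$\underset{T\in\mathcal W}{\text{minimize}}\ \ Q(T)\quad\text{subject to}\quad(\forall k)\ \ \mathrm{SINR}_k^{\rm DL}(T)\ge\gamma_k.\tag{5}$$
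UEs with zero requirement can simply be deleted. We call (5) *strictly feasible* if some $T\in\mathcal W$ exceeds all the requirements. In the average model, a slight downscaling of $T$ shows that this is the assumption made in [1]. We do not impose it.

### A. Two convex descriptions

Call $T$ *regular* if $t_k=\sqrt{x_k}\,v_k$ for all $k$, with *powers* $x_k>0$ and *directions* $v_k\in\mathcal V_k$. A regular $T$ meets the $k$th requirement if and only if $s_k(T)\ge0$, where
$$s_k(T):=\frac{x_k}{\gamma_k}-1-\sum_jx_jI_{kj}(v_j).\tag{6}$$
In matrix form, $s=Mx-\mathbf 1$ with $M_{kj}:=\delta_{kj}/\gamma_k-I_{kj}(v_j)$.

Let $\mathcal C$ be the set of regular precoders with $s\ge0$, and call $T$ *tight* if $s=0$. Every precoder meeting the requirements can be brought into $\mathcal C$ by rotating the phases of its columns. This changes neither SINRs nor powers, so we solve (5) over $\mathcal C\cap\mathcal W$.

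**Lemma 1.**

*(i) The set $\mathcal C$ is closed and convex.*

*(ii) If $T\in\mathcal C$, then $0<M^{-1}\mathbf 1\le x$. Replacing $x$ by $M^{-1}\mathbf 1$ gives the unique tight precoder with the same directions.*

*(iii) Let $\mathcal A_k\subseteq\mathcal V_k$ be convex. In the coordinates $(x_k,x_kv_k)_{k\in\mathcal K}$, the regular precoders with $v_k\in\mathcal A_k$ form a convex set, on which $-s_k$, $Q_\sigma$, and (pointwise on $\Omega$) $\pi_l$ are convex.*

*Proof.* (i) Let $\nu_k^2:=1+1/\gamma_k$. Then $T\in\mathcal C$ if and only if, for all $k$, the mean $\mathsf E[h_k^{\mathsf H}t_k]$ is real and
$$\Big(1+\sum_j\mathsf E|h_k^{\mathsf H}t_j|^2\Big)^{1/2}\le\nu_k\,\mathsf E[h_k^{\mathsf H}t_k].$$
The left side is convex, and it is lower semicontinuous by Fatou's lemma. The right side is linear and continuous.

(ii) Since $Mx\ge\mathbf 1$, Section II-B gives $M^{-1}\ge0$. Hence $M^{-1}\mathbf 1>0$ and $x-M^{-1}\mathbf 1=M^{-1}s\ge0$.

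(iii) This is the usual perspective argument. A convex combination of $(x_k,x_kv_k)$ and $(x_k',x_k'v_k')$ has power $x_k''=\tau x_k+(1-\tau)x_k'$ and direction $v_k''=(\tau x_kv_k+(1-\tau)x_k'v_k')/x_k''\in\mathcal A_k$. For every convex $f$, we have $x_k''f(v_k'')\le\tau x_kf(v_k)+(1-\tau)x_k'f(v_k')$. Each listed function is a sum of terms $x_kf(v_k)$ and affine terms. ∎

### B. Strong duality and a primal-dual method

For noise profiles $\sigma\ge1$, define the partial dual function
$$d(\sigma):=\phi(\sigma)-\bar P(\sigma)+P_{\rm sum},\qquad\text{where }\ \phi(\sigma):=\inf_{T\in\mathcal C}Q_\sigma(T).$$
The precoders with finite $Q_\sigma$ form a real Hilbert space with squared norm $Q_\sigma$ and inner product $\langle\cdot,\cdot\rangle_\sigma$. If $\phi(\sigma)<\infty$, the projection theorem gives a unique minimizer $T_\sigma\in\mathcal C$, which is tight by Lemma 1(ii). Moreover, every $T\in\mathcal C$ with $Q_\sigma(T)<\infty$ satisfies
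$$\langle T_\sigma,T\rangle_\sigma\ge\phi(\sigma),\qquad Q_\sigma(T)\ge\phi(\sigma)+Q_\sigma(T-T_\sigma).\tag{7}$$

Starting from $\sigma^{(0)}=1$, and as long as $\phi(\sigma^{(n)})<\infty$, let
$$T^{(n)}:=T_{\sigma^{(n)}},\qquad\sigma_l^{(n+1)}:=\max\Big\{1,\ \tfrac12\sigma_l^{(n)},\ \sigma_l^{(n)}\sqrt{\pi_l(T^{(n)})/P_l}\Big\}.\tag{8}$$
Each AP updates its noise power from its own transmit power alone.

**Proposition 2.** *The following holds in both power models.*

*(i) If (5) is feasible, it has a unique solution $T^\star\in\mathcal C$, and $T^\star$ is tight. The sequence $d(\sigma^{(n)})$ is nondecreasing and converges to $\sup_{\sigma\ge1}d(\sigma)=Q(T^\star)$. Furthermore,*
$$Q(T^{(n)}-T^\star)\le Q(T^\star)-d(\sigma^{(n)})\to0,\qquad\sum_{n\ge1}\ \min_{Z\in\mathcal W}Q(T^{(n)}-Z)\le P_{\rm sum}.$$

*(ii) Problem (5) is infeasible if and only if $d(\sigma^{(n)})>P_{\rm sum}$ for some $n$.*

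*Proof.* See Appendix A. ∎

In particular, at any feasible $\gamma$, one of $T^{(1)},\dots,T^{(n)}$ lies within squared distance $P_{\rm sum}/n$ of $\mathcal W$, while meeting all SINR requirements. Unlike the subgradient method in [1, Prop. 5], the iteration has no step size and does not need the dual optimum to be attained.

## V. Uplink-downlink duality

### A. Duality over convex sets of combiners

Substituting (4) and (6) shows that every regular $T$ with $Q_\sigma(T)<\infty$ satisfies, for all $p\in\mathbb R_+^K$,
$$Q_\sigma(T)-\sum_kp_k=\sum_kx_k\Big(F_k(v_k;p,\sigma)-\frac{p_k}{\gamma_k}\Big)+\sum_kp_ks_k(T).\tag{9}$$
Together with Lemma 1(iii), this identity gives a duality that allows zero noise powers and arbitrary convex restrictions on the directions. Both features are needed on the boundary.

**Lemma 2.** *Let $\sigma$ be a noise profile, and let $\mathcal A_k\subseteq\mathcal V_k$ be convex sets on which $Q_\sigma$ is finite. Put $\mathcal C(\mathcal A):=\{T\in\mathcal C:(\forall k)\ v_k\in\mathcal A_k\}$.*

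*(i) If $T^\circ$ minimizes $Q_\sigma$ over $\mathcal C(\mathcal A)$, then there is $p\ge0$ such that $\sum_kp_k=Q_\sigma(T^\circ)$ and*
$$(\forall k)\quad F_k(v_k^\circ;p,\sigma)=\min_{v\in\mathcal A_k}F_k(v;p,\sigma)=p_k/\gamma_k .$$

*(ii) Let $p\ge0$ satisfy $F_k(\cdot\,;p,\sigma)\ge p_k/\gamma_k$ on $\mathcal A_k$ for all $k$. Then $Q_\sigma(T)\ge\sum_kp_k$ for all $T\in\mathcal C(\mathcal A)$. Equality implies $F_k(v_k;p,\sigma)=p_k/\gamma_k$ for all $k$, and the converse holds if $T$ is tight.*

*Proof.* Part (ii) follows directly from (9). For (i), apply Proposition 1 to $Q_\sigma-Q_\sigma(T^\circ)$ and $-s_1,\dots,-s_K$ on the convex set of Lemma 1(iii). We obtain a nonzero $(\theta,p)\ge0$ such that, on this set,
$$\theta\big(Q_\sigma(T)-Q_\sigma(T^\circ)\big)-\sum_kp_ks_k(T)\ge0 .$$
Doubling the powers of $T^\circ$ makes every $s_k$ positive. Hence $\theta>0$, and we normalize $\theta=1$. By (9),
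$$\sum_kx_k\big(F_k(v_k;p,\sigma)-p_k/\gamma_k\big)\ge Q_\sigma(T^\circ)-\sum_kp_k$$
for all $x>0$ and $v_k\in\mathcal A_k$. Letting one $x_k$ tend to infinity gives $F_k\ge p_k/\gamma_k$ on $\mathcal A_k$. Letting $x\to0$ gives $Q_\sigma(T^\circ)\le\sum_kp_k$. Part (ii), applied to $T^\circ$, completes the proof. ∎

**Proposition 3.** *In both power models and for every noise profile $\sigma\ge1$, the value $\phi(\sigma)$ is the least total power $\sum_kp_k$ that achieves the SINRs $\gamma$ in the dual uplink. If it is finite, the columns of $T_\sigma$ are scaled team MMSE combiners for an optimal $p$. Moreover, (5) is feasible if and only if, for every noise profile $\sigma\ge1$, the dual uplink achieves $\gamma$ with $\sum_kp_k\le\bar P(\sigma)$.*

*Proof.* If $\phi(\sigma)<\infty$, apply Lemma 2(i) to $T_\sigma$ with $\mathcal A_k=\{v\in\mathcal V_k:Q_\sigma(v)<\infty\}$. This gives uplink powers that sum to $\phi(\sigma)$ and achieve $\gamma$ with the directions of $T_\sigma$, which minimize $F_k$. These powers are positive because $F_k\ge Q_\sigma>0$ on $\mathcal V_k$.

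Conversely, suppose that $p$ and $v_1,\dots,v_K$ achieve $\gamma$ in the uplink. Then $p>0$ and $(M^{\mathsf T}p)_k\ge Q_\sigma(v_k)>0$. Thus $x:=M^{-1}\mathbf 1>0$ defines a tight $T$ with $Q_\sigma(T)\le x^{\mathsf T}M^{\mathsf T}p=\sum_kp_k$.

The last claim follows from Proposition 2, since $\phi(\sigma)\le\bar P(\sigma)$ is equivalent to $d(\sigma)\le P_{\rm sum}$. ∎

For constant $\sigma$, the first two claims recover [1, Props. 6 and 8]. Propositions 2 and 3 show that $T^\star$ is always a limit of scaled team MMSE precoders. We now identify this limit.

### B. Hierarchical duality under average power constraints

A *hierarchy of depth $m$* is a list $(p^i,\sigma^i)_{i=1}^m$ of nonnegative uplink power vectors and noise profiles. It defines the nested convex sets
$$\mathcal A_k^0:=\mathcal V_k,\qquad\mathcal A_k^i:=\operatorname*{arg\,min}_{v\in\mathcal A_k^{i-1}}F_k(v;p^i,\sigma^i).\tag{10}$$
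Each level thus breaks the ties left by the previous ones. The hierarchy *determines* the directions $v_1,\dots,v_K$ if $\mathcal A_k^m=\{v_k\}$ for all $k$. Its level $i$ is *matched* if
$$(\forall k)\quad\min_{v\in\mathcal A_k^{i-1}}F_k(v;p^i,\sigma^i)=p_k^i/\gamma_k.\tag{11}$$
Condition (11) says that every UE with $p_k^i>0$ has SINR exactly $\gamma_k$ in the $i$th dual uplink. The next proposition is our main result.

**Proposition 4.** *Consider the average model, and let $T^\star\in\mathcal C\cap\mathcal W$. Then $T^\star$ solves (5) if and only if it is tight and its directions are determined by a hierarchy whose levels are all matched and which has the following properties:*

*(a) The supports $\mathcal S_1,\dots,\mathcal S_m$ of $\sigma^1,\dots,\sigma^m$ are nonempty and partition $\mathcal L$. In particular, $m\le L$.*

*(b) We have $\sigma_l^m\ge1$ on $\mathcal S_m$. Every AP with $\pi_l(T^\star)<P_l$ belongs to $\mathcal S_m$ and has $\sigma_l^m=1$.*

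*In this case, the downlink powers are $x=M^{-1}\mathbf 1$, and $\sum_kp_k^i=Q_{\sigma^i}(T^\star)$ at each level. If (5) is strictly feasible, one can take $m=1$.*

*Proof.* Given $\sigma^1,\sigma^2,\dots$, define the convex sets $\mathcal C^0:=\mathcal C$ and $\mathcal C^i:=\arg\min_{\mathcal C^{i-1}}Q_{\sigma^i}$. Any two elements of $\mathcal C^i$ have the same block $T_l$ for $l\in\mathcal S_1\cup\dots\cup\mathcal S_i$. Otherwise, their midpoint would do strictly better at some level.

*Step 1: relating the two nestings.* Let $T^\star$ be tight. Suppose that the first $i$ levels are matched and that $v_k^\star\in\mathcal A_k^i$ for all $k$. We claim that
$$\{T\in\mathcal C(\mathcal A^i):T\text{ is tight}\}\subseteq\mathcal C^i\subseteq\mathcal C(\mathcal A^i).\tag{12}$$
This is trivial for $i=0$, so assume it for $i-1$. By Lemma 2(ii), $Q_{\sigma^i}\ge\sum_kp_k^i$ on $\mathcal C(\mathcal A^{i-1})\supseteq\mathcal C^{i-1}$. Equality holds at the tight elements of $\mathcal C(\mathcal A^i)$. These elements lie in $\mathcal C^{i-1}$ and include $T^\star$. Hence the minimum of $Q_{\sigma^i}$ over $\mathcal C^{i-1}$ is $\sum_kp_k^i$, and the first inclusion follows. The second inclusion is the equality case of Lemma 2(ii).

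*Step 2: sufficiency.* By (12), $T^\star\in\mathcal C^m$. Let $T\in\mathcal C\cap\mathcal W$. For $i<m$, property (b) gives
$$Q_{\sigma^i}(T)\le\bar P(\sigma^i)=Q_{\sigma^i}(T^\star),$$
so $T\in\mathcal C^{i-1}$ implies $T\in\mathcal C^i$. Therefore $T\in\mathcal C^{m-1}$. It follows that $T$ and $T^\star$ agree outside $\mathcal S_m$, and that $Q_{\sigma^m}(T)\ge Q_{\sigma^m}(T^\star)$. Consequently,
$$Q(T)-Q(T^\star)\ge\sum_{l\in\mathcal S_m}(\sigma_l^m-1)\big(\pi_l(T^\star)-\pi_l(T)\big)\ge0,$$
where the last inequality uses (b).

*Step 3: necessity.* Let $T^\star$ solve (5). It is tight by Proposition 2. Suppose that we have built $i-1$ matched levels with $v_k^\star\in\mathcal A_k^{i-1}$ for all $k$, and that the set $\mathcal R:=\mathcal L\setminus(\mathcal S_1\cup\dots\cup\mathcal S_{i-1})$ is nonempty. By (12), $T^\star\in\mathcal C^{i-1}$. On $\mathcal C^{i-1}$, consider the convex functions
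$$g_0(T):=\sum_{l\in\mathcal R}\big(\pi_l(T)-\pi_l(T^\star)\big),\qquad g_l(T):=\pi_l(T)-P_l\quad(l\in\mathcal R).$$
A point making all of them negative would be feasible and better than $T^\star$, since it agrees with $T^\star$ outside $\mathcal R$. Proposition 1 therefore gives a nonzero $(\theta,\lambda)\ge0$ such that $\theta g_0+\sum_{l\in\mathcal R}\lambda_lg_l\ge0$ on $\mathcal C^{i-1}$. Evaluating at $T^\star$ shows that $\lambda_l=0$ whenever $\pi_l(T^\star)<P_l$.

Rescale so that either $\theta=1$, or $\theta=0$ and the nonzero $\lambda_l$ are at least $1$. Put $\sigma_l^i:=\theta+\lambda_l$ on $\mathcal R$ and $\sigma_l^i:=0$ elsewhere. Then $\mathcal S_i\ne\emptyset$, and $T^\star$ minimizes $Q_{\sigma^i}$ over $\mathcal C^{i-1}$.

By Lemma 1(ii), any $T\in\mathcal C(\mathcal A^{i-1})$ can be made tight without increasing $Q_{\sigma^i}$, and the result lies in $\mathcal C^{i-1}$ by (12). Hence $T^\star$ also minimizes $Q_{\sigma^i}$ over $\mathcal C(\mathcal A^{i-1})$. Lemma 2(i) now supplies $p^i$ such that level $i$ is matched and $v_k^\star\in\mathcal A_k^i$ for all $k$.

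We stop when $\mathcal S_i=\mathcal R$, which happens after at most $L$ levels and is always the case if $\theta=1$. When $\theta=0$, the set $\mathcal S_i$ contains only APs at full power. This proves (a) and (b). Two elements of $\mathcal A_k^m$ cannot differ in a block $l\in\mathcal S_i$, since their midpoint would have a smaller $F_k$ at level $i$. By (a), $\mathcal A_k^m=\{v_k^\star\}$.

Finally, under strict feasibility some $T\in\mathcal C$ has $\pi_l(T)<P_l$ for all $l$. This forces $\theta=1$ at the first level. ∎

**Remark 1.** The case $m=1$ is the duality principle of [1]. A deeper hierarchy needs no more real parameters to describe the directions. By the midpoint argument, level $i$ fixes the blocks $v_l$ with $\sigma_l^i>0$ and the effective channels $h_j^{\mathsf H}v$ with $p_j^i>0$. Only the first positive power of each UE therefore affects (10). The optimal directions are thus described by at most $K+L$ numbers and an assignment of APs and UEs to levels.

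### C. Duality under instantaneous power constraints

In either model, let $T\in\mathcal C\cap\mathcal W$ be tight. A *certificate* for $T$ consists of $\theta\in\{0,1\}$, a nonzero $p\in\mathbb R_+^K$, and a noise profile $\sigma\ge\theta$ such that, for all $l$ and $k$,
$$(\sigma_l-\theta)\big(P_l-\pi_l(T)\big)=0\ \text{ a.s.},\qquad F_k(v_k;p,\sigma)=\min_{\mathcal V_k}F_k(\cdot\,;p,\sigma)=\frac{p_k}{\gamma_k}.\tag{13}$$

**Lemma 3.** *Suppose that $T$ has a certificate in which $\theta=1$ or the minimizers in (13) are unique. Then $T$ solves (5).*

*Proof.* Let $T'\in\mathcal C\cap\mathcal W$. Lemma 2(ii) gives $Q_\sigma(T')\ge\sum_kp_k=Q_\sigma(T)$. The first condition in (13) gives $Q_{\sigma-\theta}(T')\le\bar P(\sigma-\theta)=Q_{\sigma-\theta}(T)$. If $\theta=1$, subtracting yields $Q(T')\ge Q(T)$. If $\theta=0$, then $Q_\sigma(T')=\sum_kp_k$. By Lemma 2(ii) and uniqueness, $T'$ then has the directions of $T$, and Lemma 1(ii) gives $Q(T')\ge Q(T)$. ∎

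**Proposition 5.** *Consider the instantaneous model with $\mathsf E\|H\|^4<\infty$. If (5) is feasible, its solution $T^\star$ has a certificate. If (5) is strictly feasible, there is a certificate with $\theta=1$. In that case $p>0$, and each $t_k^\star$ is a positive multiple of the unique team MMSE combiner for $(p,\sigma)$.*

*Proof.* See Appendix B. ∎

The uplink powers remain long-term constants. The noise power of AP $l$ becomes random, but it depends only on the CSI of that AP, so the information constraints are respected.

## VI. Optimal joint precoding structure

### A. Noisy CSI: one level suffices

Ties in (10) require that some nonzero precoding vector be invisible to a UE. We now exclude this possibility by assuming that
$$(\forall j,k\in\mathcal K)(\forall w\in\mathcal T_k)\qquad h_j^{\mathsf H}w=0\ \text{ a.s.}\ \Longrightarrow\ w=0\ \text{ a.s.}\tag{14}$$

Condition (14) holds under the standard *noisy estimation model*. Here $H_l=\hat H_l+\tilde H_l$, where the columns of the error $\tilde H_l$ have zero mean and positive definite covariances $\Psi_{l,k}$. The errors $\tilde H_1,\dots,\tilde H_L$ are mutually independent, and they are jointly independent of all estimates and all CSI. Conditioning on the estimates and the CSI gives
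$$\mathsf E|h_j^{\mathsf H}w|^2\ge\sum_l\mathsf E[w_l^{\mathsf H}\Psi_{l,j}w_l],$$
which implies (14) for every CSI sharing pattern.

**Proposition 6.** *Assume (14). In the instantaneous model, assume also that $\mathsf E\|H\|^4<\infty$. A precoder $T\in\mathcal C\cap\mathcal W$ solves (5) if and only if it is tight and has a certificate. Every certificate has $p>0$, and each $t_k$ is a positive multiple of the unique team MMSE combiner for $(p,\sigma)$.*

*Proof.* In any certificate, $p_j>0$ for some $j$. By (14), $I_{jk}$ is strictly convex, so the minimizers in (13) are unique. For $k\ne j$, we also have $p_k/\gamma_k\ge p_j\mathsf E|h_j^{\mathsf H}v_k|^2>0$. Sufficiency now follows from Lemma 3.

In the instantaneous model, necessity is Proposition 5. In the average model, take the first level of the hierarchy in Proposition 4, with $\theta=1$ if $m=1$ and $\theta=0$ otherwise. Its power vector is nonzero because $\sum_kp_k^1=Q_{\sigma^1}(T^\star)$. This quantity is at least $Q(T^\star)>0$ when $m=1$, and it equals $\bar P(\sigma^1)>0$ when $m>1$. ∎

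### B. Local precoding on the entire rate region

**Proposition 7.** *Consider the noisy estimation model with independent estimates $\hat H_1,\dots,\hat H_L$, and let $\Sigma_l$ be generated by $\hat H_l$. In the instantaneous model, assume that $\mathsf E\|H\|^4<\infty$. For every feasible $\gamma$ and every certificate $(\theta,p,\sigma)$ of $T^\star$, there are deterministic matrices $C_l\in\mathbb C^{K\times K}$ such that*
$$T_l^\star=\Big(\hat H_lD_p\hat H_l^{\mathsf H}+\sum_jp_j\Psi_{l,j}+\sigma_lI_N\Big)^{-1}\hat H_lC_l.\tag{15}$$
*In the instantaneous model, $\sigma_l$ is a.s. the smallest number in $[\theta,\infty)$ for which the right side of (15) has squared norm at most $P_l$.*

*Proof.* See Appendix C. ∎

In the average model, (15) extends the local precoder of [1, Prop. 11] to the boundary. In the instantaneous model, finitely many long-term parameters $(\theta,p,C_1,\dots,C_L)$ still describe the optimal precoder. Each AP only adds a scalar search per realization, of the kind used in weighted MMSE algorithms [17].

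## VII. Examples

The examples below show that the depth in Proposition 4 is optimal, and that Proposition 6 can fail completely without (14). They use $K=N=1$, $\mathcal L_1=\mathcal L$, and $\gamma=2$. We drop the UE index, so that $t_l$ is the coefficient of AP $l$, and we write $y:=h^{\mathsf H}t$.

**Lemma 4.** *Let $\mathcal E$ be an event of probability $1/2$. Suppose that $\mathsf E[y]>0$ and $\mathsf E[|y|^2\mid\mathcal E]\le1$. Then the SINR is at least $2$ if and only if $y=1$ on $\mathcal E$ and $y=3$ on $\mathcal E^c$.*

*Proof.* Let $\mu:=\mathsf E[y]$ and $a:=\mathsf E[y\mid\mathcal E]$, so that $|a|\le1$. We have $\mathsf V(y)\ge|\mu-a|^2$, with equality only if $y$ is constant on $\mathcal E$ and on $\mathcal E^c$. If the SINR is at least $2$, then $\mu>1$ and
$$\mu^2\ge2\mathsf V(y)+2\ge2|\mu-a|^2+2\ge2(\mu-1)^2+2 .$$
The outer inequality reads $(\mu-2)^2\le0$. Hence $\mu=2$ and equality holds throughout, which gives $a=1$ and the stated $y$. Conversely, this $y$ has mean $2$ and variance $1$. ∎

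### A. The depth $L$ is optimal

**Proposition 8.** *For every $L$, there is a feasible instance of the average model in which every hierarchy that determines the optimal direction, whether matched or not, has depth at least $L$.*

*Proof.* The case $L=1$ is trivial, so let $L\ge2$. All APs know a state $U$ with $\mathbb P(U=1)=1/2$ and $\mathbb P(U=l)=1/(2(L-1))$ for $2\le l\le L$. Let $h=e_1$ if $U=1$, and $h=e_{U-1}+e_U$ otherwise. Set $P_1=1/2$ and $P_l=9/(2(L-1))$ for $l\ge2$.

Lemma 4 applies with $\mathcal E=\{U=1\}$. Thus $t_1=1$ on $\mathcal E$, which exhausts $P_1$. AP 2 must then supply $y=3$ alone on $\{U=2\}$, which exhausts $P_2$, and so on. The only feasible regular precoder is therefore $t^\star=e_1$ on $\mathcal E$ and $t^\star=3e_U$ on $\mathcal E^c$. Its direction is $v^\star=t^\star/2$.

Suppose that a hierarchy determines $v^\star$. Let $i_l$ be the first level with $\sigma_l^i>0$, or $\infty$ if there is none. For $l\ge2$, the vector $w:=\mathbf 1_{\{U=l\}}(e_{l-1}-e_l)$ satisfies $h^{\mathsf H}w=0$. Hence, for real $\tau$,
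$$F(v^\star+\tau w;p,\sigma)-F(v^\star;p,\sigma)=\mathbb P(U=l)\big((\sigma_{l-1}+\sigma_l)\tau^2-3\sigma_l\tau\big).$$
The line $v^\star+\tau w$ survives all levels before $i:=\min\{i_{l-1},i_l\}$, so $i$ is finite. If $\sigma_l^i>0$, a small $\tau>0$ would improve on $v^\star$ at level $i$. Therefore $i_{l-1}<i_l$.

Finally, $i_L$ is finite, since otherwise the line $v^\star+\tau\mathbf 1_{\mathcal E}e_L$ would survive all levels. Thus $1\le i_1<\dots<i_L\le m$. ∎

### B. No hierarchy suffices under instantaneous constraints

**Proposition 9.** *There is a feasible instance of the instantaneous model, with $L=2$ and bounded channels, whose optimal direction is not determined by any hierarchy.*

*Proof.* Let $\mathbb P(\mathcal E)=1/2$, and let $\alpha$ be independent of $\mathcal E$ and uniform on $(-\pi/2,\pi/2)$. Define the channel by
$$y=t_1\ \text{ on }\mathcal E,\qquad y=\frac{6\,(t_1-e^{\mathrm i\alpha}t_2)}{2-e^{\mathrm i\alpha}}\ \text{ on }\mathcal E^c .$$
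AP 1 knows $\mathcal E$ and $\alpha$, AP 2 has no CSI, and $P_1=P_2=1$.

Write $t_2=1/2+c$ for a constant $c$. By Lemma 4, feasibility requires $t_1=1$ on $\mathcal E$ and $t_1=1+ce^{\mathrm i\alpha}$ on $\mathcal E^c$. The constraint $|t_1|\le1$ extends by continuity to $\alpha=\pm\pi/2$. It gives
$$2+2|c|^2=|1+\mathrm ic|^2+|1-\mathrm ic|^2\le2,$$
so $c=0$. Hence $t^\star=(1,1/2)^{\mathsf T}$ and $v^\star=t^\star/2$.

The vector $w:=-(e^{\mathrm i\alpha}\mathbf 1_{\mathcal E^c},1)^{\mathsf T}$ satisfies the information constraints and $h^{\mathsf H}w=0$. For any $(p,\sigma)$,
$$\frac{d}{d\tau}F(v^\star+\tau w;p,\sigma)\Big|_{\tau=0}=-\mathsf E[\sigma_1\mathbf 1_{\mathcal E^c}\cos\alpha]-\frac{\sigma_2}{2}.$$
This derivative is negative unless $\sigma_2=0$ and $\sigma_1=0$ a.s. on $\mathcal E^c$. In the latter case, $F$ is constant on the line $v^\star+\tau w$. By induction over the levels, any hierarchy that retains $v^\star$ retains the whole line. ∎

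For this instance, Proposition 2 still recovers $T^\star$ as a limit.

## VIII. Conclusion and future directions

Under average per-AP power constraints, this study settles the boundary problem raised in [1]. Every achievable rate tuple is attained by a hierarchy of at most $L$ team MMSE problems. This bound is optimal, and one problem suffices when the channel estimates are noisy. Under instantaneous constraints, an exact single-level duality holds in the interior of the region, and on the entire region with noisy estimates. In the remaining cases the optimal precoder is a limit of team MMSE precoders, and Proposition 9 shows that this limit cannot in general be replaced by a hierarchy.

Some limitations remain. The exact results for instantaneous constraints use finite fourth moments of the channel. The analysis of (8) assumes that each $T_\sigma$ is computed exactly, and its quantitative bound concerns the violation of the power constraints rather than the distance to $T^\star$. Finally, all results concern the hardening bound. Ergodic rates under coherent decoding are not covered.

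## Appendix

### A. Convergence of the multiplicative iteration

We prove Proposition 2.

*Weak duality.* If (5) is feasible, the closed convex set $\mathcal C\cap\mathcal W$ has a unique element $T^\star$ of least norm. It is tight by Lemma 1(ii). For $\sigma\ge1$, we have $Q_\sigma(T^\star)\le Q(T^\star)+\bar P(\sigma)-P_{\rm sum}$. Hence $\phi(\sigma)$ is finite, and (7) gives
$$d(\sigma)+Q(T^\star-T_\sigma)\le Q(T^\star)\le P_{\rm sum}.\tag{16}$$

*One step.* Write $\sigma=\sigma^{(n)}$, $\sigma'=\sigma^{(n+1)}$, and $r_l:=\sqrt{\pi_l(T^{(n)})/P_l}$. The profile $\sigma'$ is integrable, because $2\sigma_lr_l\le\sigma_l+\sigma_lr_l^2$ and $\sum_lP_l\mathsf E[\sigma_lr_l^2]=\phi(\sigma)<\infty$. Define $Z=Z^{(n)}$ by $Z_l:=(\sigma_l/\sigma_l')T_l^{(n)}$. Then
$$\pi_l(Z)=P_l(\sigma_lr_l/\sigma_l')^2\le P_l,$$
so $Z\in\mathcal W$.

Suppose that $\phi(\sigma')<\infty$. Since $\sigma\le2\sigma'$, we have $Q_\sigma(T^{(n+1)})<\infty$, and (7) yields
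$$\langle Z,T^{(n+1)}\rangle_{\sigma'}=\langle T^{(n)},T^{(n+1)}\rangle_\sigma\ge\phi(\sigma).$$
Expanding $Q_{\sigma'}(T^{(n+1)}-Z)$ then gives
$$\phi(\sigma')\ge Q_{\sigma'}(T^{(n+1)}-Z)+2\phi(\sigma)-Q_{\sigma'}(Z).$$
Therefore $\Delta_n:=d(\sigma')-d(\sigma)$ satisfies
$$\Delta_n\ge Q_{\sigma'}(T^{(n+1)}-Z)+\sum_lP_l\,\mathsf E\Big[(\sigma_l'-\sigma_l)\Big(\frac{\sigma_lr_l^2}{\sigma_l'}-1\Big)\Big].$$
Where $\sigma_l'=\sigma_lr_l$, the integrand equals $(\sigma_l'-\sigma_l)^2/\sigma_l$. Elsewhere, $\sigma_lr_l<\sigma_l'\le\sigma_l$, so $\sigma_lr_l^2/\sigma_l'<\sigma_l'/\sigma_l$ and the integrand is at least this value. Thus
$$\Delta_n\ge Q_{\sigma'}(T^{(n+1)}-Z)+\sum_lP_l\,\mathsf E\Big[\frac{(\sigma_l'-\sigma_l)^2}{\sigma_l}\Big]\ge0.\tag{17}$$

*The power of $Z$.* Let $a_n:=\bar P(\sigma^{(n)})^{1/2}$. Since $Q_{\sigma'}(Z)\le a_{n+1}^2$, the Cauchy-Schwarz inequality and (17) give
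$$Q_{\sigma'}(Z)\le\phi(\sigma')+2\langle Z,Z-T^{(n+1)}\rangle_{\sigma'}\le\phi(\sigma')+2a_{n+1}\sqrt{\Delta_n}.$$
The product $(\sigma_l'-1)(P_l-\pi_l(Z))$ vanishes unless $\sigma_l'=\sigma_l/2$. In that case it is at most $P_l\sigma_l'=2P_l(\sigma_l'-\sigma_l)^2/\sigma_l$. Using (17) again, we obtain
$$\begin{aligned}Q(Z)&=Q_{\sigma'}(Z)-\bar P(\sigma')+P_{\rm sum}+\sum_l\mathsf E\big[(\sigma_l'-1)(P_l-\pi_l(Z))\big]\\&\le d(\sigma^{(n+1)})+2a_{n+1}\sqrt{\Delta_n}+2\Delta_n.\end{aligned}\tag{18}$$

*Passing to the limit.* Suppose that $d(\sigma^{(n)})\le P_{\rm sum}$ for all $n$, and let $d^\infty$ be the limit of this nondecreasing sequence. Since $d(\sigma^{(0)})\ge0$, we have $\sum_n\Delta_n\le d^\infty$.

By (17) and Cauchy-Schwarz, $a_{n+1}^2\le a_n^2+a_n\sqrt{\Delta_n}$, so $a_{n+1}\le a_n+\frac12\sqrt{\Delta_n}$. Summing gives $a_n\le a_0+\frac12\sqrt{n\,d^\infty}$. Summability of $\Delta_n$ implies $\liminf_n n\Delta_n=0$. Hence $a_{n+1}^2\Delta_n\to0$ along a subsequence.

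Along a further subsequence, the bounded sequence $Z^{(n)}$ converges weakly to some $\bar T\in\mathcal W$. By (17), $T^{(n+1)}$ has the same weak limit. The set $\mathcal C$ is closed and convex, so $\bar T\in\mathcal C$. By (18) and weak lower semicontinuity of the norm, $Q(\bar T)\le d^\infty$. Thus (5) is feasible and $Q(T^\star)\le d^\infty$.

Together with (16), this proves (ii), the identity $d^\infty=\sup_\sigma d(\sigma)=Q(T^\star)$, and the first bound in (i). The second bound follows by summing (17). ∎

### B. Certificates under instantaneous power constraints

We prove Proposition 5. By Lemma 1(iii), the regular precoders in $\mathcal W$ form a convex set in the coordinates $(x_k,x_kv_k)$. Apply Proposition 1 on this set to $Q-Q(T^\star)$ and $-s_1,\dots,-s_K$. Since $T^\star$ is tight, we obtain a nonzero $(\theta,p)\ge0$ such that $T^\star$ minimizes $\Lambda:=\theta Q-\sum_kp_ks_k$ on this set. We normalize so that $\theta\in\{0,1\}$. Under strict feasibility, some point of the set has $s>0$, which forces $\theta=1$.

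In terms of the columns of $T$,
$$\Lambda(T)=\theta Q(T)+\sum_kp_k+\sum_{j,k}p_j\mathsf E|h_j^{\mathsf H}t_k|^2-\sum_kp_k\nu_k^2\,|\mathsf E[h_k^{\mathsf H}t_k]|^2 .$$
This expression is finite on $\mathcal W$, whose elements are bounded, and it is invariant under phase rotations of the columns. For $T\in\mathcal W$ and small $\tau>0$, the precoder $T^\star+\tau(T-T^\star)$ lies in $\mathcal W$ and is regular up to such rotations. Differentiating at $\tau=0$ gives
$$(\forall T\in\mathcal W)\qquad\sum_l\Re\,\mathsf E\big[\mathrm{tr}\big(G_l^{\mathsf H}(T_l-T_l^\star)\big)\big]\ge0.\tag{19}$$
Here the $k$th column of $G_l$ is zero if $l\notin\mathcal L_k$, and otherwise it equals
$$\theta t^\star_{l,k}+\mathsf E\Big[\sum_jp_jh_{l,j}h_j^{\mathsf H}t_k^\star-p_k\nu_k^2\sqrt{x_k^\star}\,h_{l,k}\ \Big|\ \Sigma_l\Big].$$
The matrix $G_l$ is square-integrable, because $T^\star$ is bounded and $\mathsf E\|H\|^4<\infty$.

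In (19), choose $T_l=-\sqrt{P_l}\,G_l/\|G_l\|$ where $G_l\ne0$, and $T_l=T_l^\star$ elsewhere. By Cauchy-Schwarz, every integrand is then nonpositive, so it vanishes a.s. The equality case shows that $G_l=-\lambda_lT_l^\star$ with $\lambda_l:=\|G_l\|/\sqrt{P_l}$, and that $\|T_l^\star\|^2=P_l$ wherever $\lambda_l>0$. Thus $\sigma_l:=\theta+\lambda_l$ is a square-integrable noise profile satisfying the first condition in (13).

Pair the $k$th column of $G_l+\lambda_lT_l^\star=0$ with the block $w_l$ of any $w\in\mathcal T_k$, take expectations, sum over $l$, and divide by $\sqrt{x_k^\star}$. This gives
$$\sum_jp_j\mathsf E[w^{\mathsf H}h_jh_j^{\mathsf H}v_k^\star]+\sum_l\mathsf E[\sigma_lw_l^{\mathsf H}v^\star_{l,k}]=p_k\nu_k^2\,\mathsf E[w^{\mathsf H}h_k].\tag{20}$$
All terms are integrable, since $h_jh_j^{\mathsf H}v_k^\star$ and $\sigma_lv_{l,k}^\star$ are square-integrable.

On $\mathcal V_k$, we have $F_k(v)+p_k=\sum_jp_j\mathsf E|h_j^{\mathsf H}v|^2+Q_\sigma(v)$. Taking $w=v_k^\star$ in (20) therefore gives $F_k(v_k^\star)=p_k/\gamma_k$. For $v\in\mathcal V_k$ and $w=v-v_k^\star$, the right side of (20) vanishes, so
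$$F_k(v)=F_k(v_k^\star)+\sum_jp_j\mathsf E|h_j^{\mathsf H}w|^2+Q_\sigma(w).$$
This proves the second condition in (13).

If $\theta=0$, then $p\ne0$ by construction. If $\theta=1$, then $p_k\ge\gamma_kQ(v_k^\star)>0$ for all $k$, and the last display shows that the minimizer is unique. Section III-C identifies it with the team MMSE combiner up to a positive factor. ∎

### C. Optimal local precoding

We prove Proposition 7. By Proposition 6, $p>0$, so the matrix inverted in (15) is positive definite.

Let $w\in\mathcal T_k$ be bounded. The set $\mathcal V_k$ is invariant under adding complex multiples of $w-\mathsf E[h_k^{\mathsf H}w]\,v_k^\star$. The first-order condition for the minimum in (13), together with its value $p_k/\gamma_k$, therefore gives (20) for this $w$ in both power models. Letting $w$ range over bounded vectors supported on one block $l\in\mathcal L_k$, we obtain
$$\sum_jp_j\mathsf E[h_{l,j}h_j^{\mathsf H}v_k^\star\mid\hat H_l]+\sigma_lv_{l,k}^\star=p_k\nu_k^2\,\hat h_{l,k}.$$
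By independence across APs, and of the errors from the estimates,
$$\mathsf E[h_{l,j}h_j^{\mathsf H}v_k^\star\mid\hat H_l]=(\hat h_{l,j}\hat h_{l,j}^{\mathsf H}+\Psi_{l,j})v_{l,k}^\star+\hat h_{l,j}\sum_{l'\ne l}\mathsf E[h_{l',j}^{\mathsf H}v^\star_{l',k}].$$
Rearranging yields (15), where the $k$th column of $C_l$ is
$$\sqrt{x_k^\star}\Big(p_k\nu_k^2e_k-D_p\sum_{l'\ne l}\mathsf E[H_{l'}^{\mathsf H}v^\star_{l',k}]\Big)$$
for $l\in\mathcal L_k$, and zero otherwise.

Finally, consider the instantaneous model. The value $\sigma_l$ satisfies the power constraint, so there is nothing to prove where $\sigma_l=\theta$. Where $\sigma_l>\theta$, condition (13) gives $\|T_l^\star\|^2=P_l>0$. The norm of the right side of (15) is then strictly decreasing in $\sigma_l$, so every smaller value violates the constraint. ∎

## References

[1] L. Miretti, R. L. G. Cavalcante, E. Björnson, and S. Stańczak, "UL-DL duality for cell-free massive MIMO with per-AP power and information constraints," *IEEE Trans. Signal Process.*, vol. 72, 2024. arXiv:2301.06520.

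[2] L. Miretti, E. Björnson, and D. Gesbert, "Team MMSE precoding with applications to cell-free massive MIMO," *IEEE Trans. Wireless Commun.*, vol. 21, 2022. arXiv:2104.15027.

[3] W. Yu and T. Lan, "Transmitter optimization for the multi-antenna downlink with per-antenna power constraints," *IEEE Trans. Signal Process.*, vol. 55, 2007.

[4] L. Miretti, R. L. G. Cavalcante, and S. Stańczak, "Two-timescale joint power control and beamforming design with applications to cell-free massive MIMO," arXiv:2312.02080.

[5] L. Miretti, S. Stańczak, and G. Caire, "A joint channel estimation and beamforming separation principle for massive MIMO systems," arXiv:2507.08947.

[6] L. Miretti and S. Stańczak, "Unlocking the potential of local CSI in cell-free networks with channel aging and fronthaul delays," arXiv:2404.12786.

[7] E. Björnson, M. Bengtsson, and B. Ottersten, "Pareto characterization of the multicell MIMO performance region with simple receivers," *IEEE Trans. Signal Process.*, vol. 60, 2012. arXiv:1105.4880.

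[8] K. M. Attiah and W. Yu, "Uplink-downlink duality for beamforming in integrated sensing and communications," arXiv:2509.13661.

[9] A. Wiesel, Y. C. Eldar, and S. Shamai, "Linear precoding via conic optimization for fixed MIMO receivers," *IEEE Trans. Signal Process.*, vol. 54, 2006.

[10] M. Schubert and H. Boche, "Solution of the multiuser downlink beamforming problem with individual SINR constraints," *IEEE Trans. Veh. Technol.*, vol. 53, 2004.

[11] L. Zhang, R. Zhang, Y.-C. Liang, Y. Xin, and H. V. Poor, "On Gaussian MIMO BC-MAC duality with multiple transmit covariance constraints," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[12] J. M. Borwein and H. Wolkowicz, "Regularizing the abstract convex program," *J. Math. Anal. Appl.*, vol. 83, 1981.

[13] C. L. Lawson, *Contributions to the Theory of Linear Least Maximum Approximation*, Ph.D. thesis, UCLA, 1961.

[14] A. Beck, "On the convergence of alternating minimization for convex programming with applications to iteratively reweighted least squares and decomposition schemes," *SIAM J. Optim.*, vol. 25, 2015.

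[15] K. Fan, I. Glicksberg, and A. J. Hoffman, "Systems of inequalities involving convex functions," *Proc. Amer. Math. Soc.*, vol. 8, 1957.

[16] A. Berman and R. J. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

[17] Q. Shi, M. Razaviyayn, Z.-Q. Luo, and C. He, "An iteratively weighted MMSE approach to distributed sum-utility maximization for a MIMO interfering broadcast channel," *IEEE Trans. Signal Process.*, vol. 59, 2011.
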